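\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Pb}{\mathcal{P}_{\mathrm{b}}}
\newcommand{\Pg}{\mathcal{P}_{\mathrm{sg}}}
\newcommand{\Query}{\mathsf{Query}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title{The cost of covariate adjustment under federated differential privacy:\\ baseline hazards and hazard ratios}
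\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Cox model is usually fitted in order to report one hazard ratio or one survival curve, adjusted for $d$ covariates. We study what this adjustment costs under federated differential privacy, with heterogeneous servers and arbitrary interaction. In the model of \citet{HY25}, we determine the minimax rates for the cumulative baseline hazard and for individual coefficients up to logarithmic factors. This closes a gap of up to a factor $d$, and shows that neither of the known bounds for the baseline hazard is sharp.

For sub-Gaussian covariates we find a new phase transition. Consider $S$ servers with $n$ records each and privacy budget $\epsilon\le n^{-1/2}$, and let $M=Sn^2\epsilon^2$ be large enough to estimate all coefficients. Up to logarithmic factors, one coefficient can be estimated at the dimension-free rate $M^{-1/2}$ if and only if $n\gtrsim d$ or $M\gtrsim d^3$. When $M\ge nd^2$, the minimax rate is $M^{-1/2}+d^{3/2}/M$.

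The upper bounds rest on an exact local reduction of Cox regression to linear regression with symmetric noise, which also gives private confidence intervals with finite-sample coverage. The phase transition is established by a second-order van Trees inequality for interactive protocols.
\end{abstract}

\section{Introduction}

Survival studies often draw on several hospitals that are not allowed to pool their records. Federated differential privacy (FDP) formalises this constraint: everything a hospital publishes must be differentially private \citep{DMNS06} with respect to each of its patients. A growing minimax theory describes the accuracy that remains achievable, and \citet{HY25} recently extended it to the proportional hazards model of \citet{Cox72}.

For regression, this theory mainly concerns the whole coefficient vector in Euclidean norm. A clinical report asks for much less, such as the hazard ratio of one treatment with a confidence interval, or the survival curve of one type of patient. The other covariates are included only to adjust for them. Privacy makes the whole vector substantially harder to estimate as $d$ grows, so it matters whether a single target inherits this cost.

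\citet{HY25} met this question for the cumulative baseline hazard. Their bounds differ by a factor $\sqrt d$ in the sampling error and a factor $d$ in the privacy error, and they conjectured that a plug-in step was responsible. They also left open the construction of confidence intervals from the output of a noisy iterative algorithm. We resolve both problems. We then show that, even for well-behaved covariates, nuisance parameters carry a privacy cost that is specific to federation.

\subsection{List of contributions}

\begin{itemize}
\item We determine, up to logarithmic factors, the minimax rate for the cumulative baseline hazard and for every linear contrast in the model of \citet{HY25} (Theorem~\ref{thm:base}). The result covers sample sizes at which the coefficient vector cannot be estimated consistently.

\item For sub-Gaussian covariates we characterise when one hazard ratio can be estimated as accurately as if there were no other covariates. We obtain the minimax rate both for large servers and for many small servers (Theorem~\ref{thm:hr} and Corollary~\ref{cor:phase}). In particular, under central differential privacy the rate is $n^{-1/2}+(n\epsilon)^{-1}$, up to logarithms, as soon as $n$ exceeds $d$ by a logarithmic factor.

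\item We construct a randomised Cox score that, near the truth, coincides exactly with the score of a linear regression with Laplace errors (Lemma~\ref{lem:lin}). Private gradient descent on this score has a symmetric error, up to a negligible remainder. This removes the bias of every order and gives confidence intervals that need no variance estimate (Theorem~\ref{thm:ci}).

\item We prove a second-order van Trees inequality for bilinear functionals (Theorem~\ref{thm:vt}). It holds for any interactive protocol and is not tied to survival analysis.
\end{itemize}

One regime remains open, with a gap of at most $\sqrt n$ between our bounds, up to logarithms. It is described after Corollary~\ref{cor:phase}.

\subsection{Related works}

The closest work is \citet{HY25}; private testing for survival data is studied in \citet{HY26}. Minimax rates under FDP for other models include those of \citet{CCV24}, \citet{LTFY24} and \citet{APP26}. \citet{CL26} proved a van Trees inequality for fully interactive protocols under concentrated differential privacy, and \citet{BCO20} treated the local model. Those results bound the Fisher information of the transcript. We use the same additivity across servers, together with the score attack of \citet{CWZ23}, but the Fisher information alone does not detect our second-order term.

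Private inference for individual coefficients has been approached through noisy optimisation \citep{ABL23}, through debiasing in sparse federated regression \citep{ZNZ24}, and through double robustness under local privacy \citep{KV26}. We are not aware of an earlier lower bound showing that the remainder of such procedures is unavoidable under FDP. The nearest analogues are the elbows for the quadratic functional of a density under local privacy \citep{BRS23}, and communication lower bounds for inner products and correlations \citep{CR12,HLPS19}. In our setting a server holds many records and can correlate them with one another, which creates the threshold at $n\asymp d$.

Several ingredients are borrowed. Comparing subjects in pairs turns the partial likelihood into a logistic likelihood \citep{HP74}. Our randomised score is inspired by local case-control sampling \citep{FH14}, although the exact symmetry appears to be new. The one-step correction follows \citet{ZZ14}, the leave-one-out argument is in the spirit of \citet{EK13}, and the Lipschitz extension over subsets is a variant of that in \citet{RS16}. The passage from median-unbiased estimators to confidence intervals is due to \citet{KBW24}.

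\section{Privacy framework}

There are $S$ servers. Server $s$ holds a dataset $\cD_s$ of $n_s$ records and has privacy parameters $\epsilon_s\in(0,1]$ and $\delta_s\in(0,1)$. All $N=\sum_sn_s$ records are independent and identically distributed.

\begin{definition}[Interactive protocol]\label{def:prot}
A protocol has finitely many rounds. In each round one server, chosen on the basis of earlier messages, publishes a message computed from its dataset, its own random seed and all earlier messages. Seeds are independent of each other and of the data. The transcript $\cT$ consists of all messages and any public randomness. An estimator is a function of $\cT$.
\end{definition}

\begin{definition}[Federated differential privacy]\label{def:fdp}
A protocol satisfies FDP if
\[
\Prob(\cT\in A\mid\cD)\le e^{\epsilon_s}\Prob(\cT\in A\mid\cD')+\delta_s
\]
for every $s$, every measurable $A$, and all collections of datasets $\cD,\cD'$ that differ in one record of server $s$.
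\end{definition}

Records may be reused in any number of rounds. \citet{HY25} require a fresh batch in each round. Our algorithms obey their restriction and our lower bounds hold without it, so all rates below apply to both classes. Infima over estimators include an infimum over FDP protocols.

For $r\in\{1,d\}$, define the effective sample size $N_r$, and the logarithmic factor $L$, by
\[
N_r=\sum_{s=1}^S\min(n_s,\,n_s^2\epsilon_s^2/r),\qquad L=\log\big(edN/\min_s\delta_s\big).
\]
Throughout, we assume the first of the following conditions for upper bounds and the second for lower bounds:
\begin{equation}\label{eq:cond}
\min_sn_s\ge CL^2,\qquad\qquad \delta_s\le\{\epsilon_s/(n_sd)\}^8\quad\text{for all }s.
\end{equation}

\medskip\noindent\textbf{Notation.}
The letters $c,C$ denote positive constants that depend only on the model constant $C_0$ below. We write $x\lesssim y$ for $x\le Cy$ and $x\lesssim_Ly$ for $x\le CL^Cy$, with $\asymp$ and $\asymp_L$ for the two-sided versions. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_F$ is the Frobenius norm. The map $\Pi_r$ projects onto the centred ball of radius $r$, and $\clip_r$ projects onto $[-r,r]$. We put $[m]=\{1,\dots,m\}$.

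\section{Cumulative baseline hazard estimation}

\subsection{The Cox regression model}

A subject has a left-continuous covariate path $X(t)\in\R^d$, a censoring time $T^{\mathrm c}$, and an event time $T^{\mathrm e}$ whose hazard given the path is $\lambda_0(t)\exp\{\theta^\top X(t)\}$. Its record consists of $T=\min(T^{\mathrm e},T^{\mathrm c},1)$, the indicator $\Delta$ that $T=T^{\mathrm e}$, and the path up to time $T$. Write $Y(t)=\mathbf 1\{T\ge t\}$ and $\Lambda_0(t)=\int_0^t\lambda_0$.

\begin{assumption}\label{ass}
The following hold for a fixed, sufficiently large constant $C_0$.
\begin{enumerate}
\item[(a)] The times $T^{\mathrm e}$ and $T^{\mathrm c}$ are independent given the covariate path.
\item[(b)] Almost surely, $\|X(t)\|\le C_0\sqrt d$ and $|\theta^\top X(t)|\le C_0$ for all $t$.
\item[(c)] We have $\lambda_0\le C_0$ and $\Prob(T=1)\ge1/C_0$.
\item[(d)] With $\bar x(t)=\E[YXe^{\theta^\top X}](t)/\E[Ye^{\theta^\top X}](t)$, the information matrix
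\[
\mathcal I=\E\int_0^1Ye^{\theta^\top X}(X-\bar x)(X-\bar x)^\top\dd\Lambda_0
\]
has its eigenvalues in $[1/C_0,C_0]$.
\end{enumerate}
\end{assumption}

We consider two classes of distributions that satisfy Assumption~\ref{ass}.
\begin{itemize}
\item The \emph{bounded class} $\Pb$ requires in addition that $\|\theta\|\le C_0/\sqrt d$.
\item The \emph{sub-Gaussian class} $\Pg$ requires in addition that $\E\exp\{(x^\top X(t)/C_0)^2\}\le2$ for all $t$ and all unit vectors $x$.
\end{itemize}
In terms of $Z=X/\sqrt d$ and $\beta=\sqrt d\,\theta$, the class $\Pb$ is the model of \citet{HY25} without their Lipschitz condition on the paths. The distributions in our lower bounds have constant paths, so that condition makes no difference.

\subsection{The minimax rate}

\begin{theorem}\label{thm:base}
For every unit vector $a\in\R^d$,
\[
\inf_{\hat\Lambda}\sup_{\Pb}\E\sup_{t\in[0,1]}|\hat\Lambda(t)-\Lambda_0(t)|
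\ \asymp_L\
\inf_{\hat t}\sup_{\Pb}\big\{\E(\hat t-a^\top\beta)^2\big\}^{1/2}
\ \asymp_L\ 1\wedge\sqrt{\frac d{N_d}}.
\]
The lower bounds hold without logarithmic factors.
\end{theorem}

The upper and lower bounds are proved in Appendices~\ref{app:base} and~\ref{app:first}. For identical servers, the table below compares the baseline hazard rate with Section~5.1 of \citet{HY25}, ignoring logarithms and the cap at one.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
\hline
 & sampling term & privacy term\\ \hline
earlier lower bound & $\sqrt{d/(Sn)}$ & $\sqrt d/(\sqrt S\,n\epsilon)$\\
Theorem~\ref{thm:base} & $\sqrt{d/(Sn)}$ & $d/(\sqrt S\,n\epsilon)$\\
earlier upper bound & $d/\sqrt{Sn}$ & $d^{3/2}/(\sqrt S\,n\epsilon)$\\ \hline
\end{tabular}
\end{center}
Part of the gap was therefore in the lower bound. Moreover, the rate is attained by a plug-in estimator, provided that the coefficient estimator is accurate in every fixed direction. We construct such an estimator next.

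\subsection{A symmetric private gradient descent}\label{sec:sym}

Each server groups its subjects into pairs. If the first member $i$ of a pair to leave the study has an event, and $j$ is the other member, set
\[
V=\tfrac12\{X_i(T_i)-X_j(T_i)\}.
\]
Otherwise set $V=0$. The server also draws a private standard exponential variable $E$ for each pair.

Fix a large constant $B\ge2C_0^2$. Let $\psi$ be a twice continuously differentiable function with $\psi=0$ on $(-\infty,0]$, $0\le\psi'\le1$, $\psi'=1$ on $[1,2B+2]$ and $\psi'=0$ on $[2B+3,\infty)$. Our score at a candidate value $\vartheta$ is $V\psi(E-2B-\vartheta^\top V)$. Put $\phi(z)=\psi(z-B)-\psi(-z-B)$. This function is odd and bounded, and $0\le\phi'\le1$.

\begin{lemma}[Exact linearisation]\label{lem:lin}
Under Assumption~\ref{ass}, one can construct, jointly with $(V,E)$, independent variables $W$ and $y$ such that $W\in\{0,V,-V\}$, $cI\preceq\E WW^\top\preceq CI$, $y$ has density $e^{-|y|}/2$, and
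\[
V\psi\{E-2B-(\theta+x)^\top V\}=W\phi(y-W^\top x)\qquad\text{whenever }|x^\top V|\le B.
\]
\end{lemma}

The right-hand side is the score of a robust linear regression with Laplace errors and true coefficient zero. It is odd in $(y,x)$. By contrast, the likelihood score of logistic regression produces a bias that grows with the dimension \citep{SC19}. The variables $W$ and $y$ depend on $\theta$ and are used only in the analysis.

Let $K=\lceil CL\rceil$. Server $s$ divides its pairs into $3K+1$ batches of size $b_s\asymp n_s/L$. Let $g$ be a function of a pair with values in $\R^r$, where $r\in\{1,d\}$, and with $\|g\|\le G\sqrt r$. To compute $\Query(g)$, every server averages $g$ over an unused batch and adds centred Gaussian noise with covariance $CG^2rL(b_s\epsilon_s)^{-2}I_r$. The published values are then averaged with weights
\begin{equation}\label{eq:weights}
v_s=\min(n_s,n_s^2\epsilon_s^2/r)/N_r.
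\end{equation}
Each record is used once, so any sequence of queries satisfies FDP by the Gaussian mechanism. Covariates are projected onto the ball of radius $C_0\sqrt d$ beforehand, so that privacy does not depend on the model. In Algorithm~\ref{alg:gd}, $\eta$ is a small constant and $C_1$ is the constant bound on $\|\theta\|$ from Lemma~\ref{lem:pair}.

\begin{algorithm}[ht]
\caption{Symmetric FDP-Cox}\label{alg:gd}
\begin{algorithmic}[1]
\State For $\Pb$, set $\vartheta_0=0$. For $\Pg$, obtain $\vartheta_0$ by running the update in line 3 for $K$ steps from zero, applying $\Pi_{C_1}$ after each step.
\For{$k=1,\dots,K$}
\State $\vartheta_k=\vartheta_{k-1}+\eta\,\Query\{V\psi(E-2B-\vartheta_{k-1}^\top V)\}$.
\EndFor
\State \textbf{Output} $\hat\theta=\vartheta_K$.
\end{algorithmic}
\end{algorithm}

We say that an event holds \emph{with overwhelming probability} (w.o.p.) if, for any fixed $c_*$, the constants can be chosen so that it fails with probability at most $e^{-c_*L}$. A quantity is \emph{negligible} if it can likewise be made at most $e^{-c_*L}$. Both notions tolerate factors that are polynomial in $N$, $d$ and $L$.

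\begin{proposition}\label{prop:gd}
Suppose that $N_d\ge CdL^7$. On $\Pb$ and on $\Pg$ there is a random vector $\Xi$, constructed from the batches in line 3 and independent randomness, with the following properties.
\begin{enumerate}
\item[(i)] The vectors $\Xi$ and $-\Xi$ have the same law.
\item[(ii)] W.o.p., $\|\hat\theta-\theta-\Xi\|$ is negligible.
\item[(iii)] For each odd $1$-Lipschitz function $g:\R^d\to\R$, w.o.p.\ $|g(\Xi)|\le\bar\rho:=CL^3N_d^{-1/2}$.
\end{enumerate}
\end{proposition}

The proofs of Lemma~\ref{lem:lin} and Proposition~\ref{prop:gd} are in Appendix~\ref{app:sym}.

To estimate $\Lambda_0$, we use the tree-based Breslow estimator of \citet{HY25} with clipped risk scores. Server $s$ takes the $n_s'=2b_s$ subjects of an unused batch, with event counting processes $\mathsf N_j$, and computes
\begin{equation}\label{eq:breslow}
\tilde\Lambda_s(t)=\int_0^t\frac{\sum_j\dd\mathsf N_j}{\max\{c_0n_s',\ \sum_jY_jw_j\}},\qquad
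w_j(t)=\exp\{\clip_{C_0}(\hat\theta^\top X_j(t))\},\quad c_0=\frac{e^{-C_0}}{2C_0}.
\end{equation}
Let $h=\lceil\log_2N\rceil$. Following \citet{CSS11}, the server publishes the increments of $\tilde\Lambda_s$ over all dyadic intervals of length at least $2^{-h}$, each with Gaussian noise of variance $CL^2(n_s'\epsilon_s)^{-2}$. These are averaged with the weights \eqref{eq:weights} for $r=d$. The estimator $\hat\Lambda(t)$ is the sum of the at most $h+1$ increments that make up $(0,2^{-h}\lfloor2^ht\rfloor]$, truncated to $[0,C_0]$.

\section{Individual hazard ratios}

\subsection{A phase transition}

In $\Pb$, a contrast can depend on a rare subgroup, which is expensive to protect. The class $\Pg$ excludes this, and so isolates the cost of the nuisance parameters. Fix a unit vector $a$ and let
\[
\cR=\inf_{\hat t}\sup_{\Pg}\big\{\E(\hat t-a^\top\theta)^2\big\}^{1/2}.
\]
For a coordinate vector $a$, the target is a log hazard ratio. Define
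\[
N_*=\sum_{s:\,n_s\ge CdL^2}\min(n_s,n_s^2\epsilon_s^2),\qquad
Q=\sum_{s=1}^Sn_s^2\epsilon_s^2\,(n_s+n_s^2\epsilon_s^2).
\]

\begin{theorem}\label{thm:hr}
The following bounds hold.
\begin{enumerate}
\item[(i)] If $N_d\ge CdL^7$, then $\cR\lesssim_LN_1^{-1/2}+\sqrt d/N_d$.
\item[(ii)] We have $\cR\lesssim_LN_*^{-1/2}$.
\item[(iii)] We have $\cR\gtrsim_L(1\wedge N_1^{-1/2})+\sqrt d\,\min\{N_d^{-1},\,Q^{-1/2},\,d^{-1}\}$.
\end{enumerate}
In particular, $\cR\asymp_L1\wedge N_1^{-1/2}$ if every server has at least $CdL^2$ records, and
\[
\cR\asymp_L\frac1{\sqrt{N_1}}+\frac{\sqrt d}{N_d}\qquad\text{if }N_d\ge\max(CdL^7,\sqrt Q).
\]
\end{theorem}

The three parts are proved in Appendices~\ref{app:onestep}, \ref{app:local} and~\ref{app:second}. For identical servers with $n\epsilon^2\le1$, we have $N_1=M$, $N_d=M/d$ and $Q\asymp Mn$, where $M=Sn^2\epsilon^2$. Substituting gives the following result.

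\begin{corollary}\label{cor:phase}
Suppose that $n_s=n$, $\epsilon_s=\epsilon\le n^{-1/2}$ and $M\ge Cd^2L^7$. Then
\[
\frac1{\sqrt M}\bigg(1+\min\bigg\{\sqrt{\frac{d^3}M},\sqrt{\frac dn}\bigg\}\bigg)\ \lesssim_L\ \cR\ \lesssim_L\ \frac1{\sqrt M}\bigg(1+\sqrt{\frac{d^3}M}\;\mathbf 1\{n<CdL^2\}\bigg).
\]
Thus the rate $M^{-1/2}$ is attainable if and only if $n\gtrsim d$ or $M\gtrsim d^3$, with the rate and both thresholds understood up to logarithmic factors. If $M\ge nd^2$, then $\cR\asymp_LM^{-1/2}+d^{3/2}/M$.
\end{corollary}

Up to logarithms, the whole vector $\theta$ can be estimated consistently once $M\gg d^2$. Between $d^2$ and $d^3$, however, a network of small servers pays a polynomial price in $d$ for one coefficient, however much it interacts. A network with the same $M$ whose servers have somewhat more than $d$ records each pays only logarithmic factors. So two networks that are equally good at estimating the whole vector can differ polynomially at estimating one of its entries.

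When $n\ll d$ and $d^2\ll M\ll nd^2$, the corollary rules out the dimension-free rate but does not identify the exact one. The two bounds then differ by a factor of $(nd^2/M)^{1/2}\le\sqrt n$, up to logarithms.

\subsection{Two estimators}

Part (i) is attained in polynomial time by Algorithm~\ref{alg:os}. It estimates the direction of a one-step correction by vector queries, and then makes the correction with a single scalar query. Here $\kappa=C\sqrt L$ and $C_2$ is a large constant.

\begin{algorithm}[ht]
\caption{FDP one-step estimator of $a^\top\theta$}\label{alg:os}
\begin{algorithmic}[1]
\State Obtain $\vartheta_0$ and $\hat\theta$ from Algorithm~\ref{alg:gd}, and set $u_0=0$.
\For{$k=1,\dots,K$}
\State $u_k=\Pi_{C_2}\big[u_{k-1}+\eta a-\eta\,\Query\{V\clip_\kappa(V^\top u_{k-1})\,\psi'(E-2B-\vartheta_0^\top V)\}\big]$.
\EndFor
\State \textbf{Output} $\hat t=a^\top\hat\theta+\Query\{\clip_\kappa(V^\top u_K)\,\psi(E-2B-\hat\theta^\top V)\}$.
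\end{algorithmic}
\end{algorithm}

The usual analysis of such a correction bounds the remainder by a product of two Euclidean errors. This would give $d/N_d$, and would require $M\gtrsim d^4$ for the dimension-free rate. With our score the remainder is an odd function of $\Xi$, and Proposition~\ref{prop:gd}(iii) gains a factor $\sqrt d$.

For part (ii), each large server solves the score equation on its own data. Symmetry makes the bias of the solution negligible, so averaging remains effective for any number of servers. We show that $a^\top\hat\theta$ typically moves by $O(k\sqrt L/n_s)$ when any $k$ pairs are deleted, and privatise it by a Lipschitz extension. This protocol has one round and satisfies pure differential privacy, but we do not give a polynomial-time implementation.

\subsection{Lower bound}

In our hard instance the treatment coefficient is essentially $\mu^\top\nu$. Here $\mu$ describes how the covariates depend on treatment and $\nu$ how they relate to the outcome. Each vector can be learned only to a squared error of about $1/N_d$ per coordinate, and the inner product of the two errors has order $\sqrt d/N_d$. The only way around this is for a server to compare its own records with one another. The next theorem makes this precise.

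Call a family of positive densities $p_\varpi$ \emph{regular} if it is smooth in $\varpi$ and each derivative has an integrable envelope on every compact set of parameters. For such a family, the likelihood ratio of the transcript factorises as $\prod_sl_s(\varpi,\cT)$, with one factor per server (Lemma~\ref{lem:fact}). Let
\[
I_1=\sup_\varpi\sum_s\E_\varpi\Big\|\frac{\nabla l_s}{l_s}\Big\|^2,\qquad
I_2=\sup_\varpi\sum_s\E_\varpi\bigg(\Big\|\frac{\nabla^2l_s}{l_s}\Big\|_F^2+\Big\|\frac{\nabla l_s}{l_s}\Big\|^4\bigg).
\]

\begin{theorem}[Second-order van Trees inequality]\label{thm:vt}
There are absolute constants $c,m_0>0$ such that the following holds. Consider any protocol and any regular family indexed by $\varpi=(\mu,\nu)\in\R^m\times\R^m$, with $m\ge m_0$. Let $f(\varpi)=\gamma(\nu)\mu^\top\nu$, where $\gamma$ is continuous and takes values in $[1/2,1]$ on the unit ball. If $0<\tau^2\le c\min(m/I_1,\,I_2^{-1/2},\,1/m)$, then every estimator satisfies
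\[
\sup_{\|\varpi\|\le8\tau\sqrt m}\E_\varpi\{\hat f-f(\varpi)\}^2\ge c\,m\tau^4.
\]
\end{theorem}

The proof is in Appendix~\ref{app:vt}. \citet{GL95} allow the direction of differentiation in the van Trees inequality to depend on the parameter. We let it depend on the transcript as well, so that it avoids the directions that the protocol has chosen to measure.

\section{Extensions: confidence intervals and survival functions}

\subsection{Confidence intervals}

Consider any one of our three estimators of a contrast: $\sqrt d\,a^\top\hat\theta$ on $\Pb$, or the estimators of Theorem~\ref{thm:hr}(i) and (ii) on $\Pg$. Split each server's records into $k$ equal parts, where $2\le k\le L$, and compute estimates $\hat t_1,\dots,\hat t_k$ from them.

\begin{theorem}\label{thm:ci}
Suppose that the parts satisfy the sample size conditions of the chosen estimator. These are \eqref{eq:cond}, together with $N_d\ge CdL^7$ for the first two estimators and $n_s\ge CdL^2$ at the participating servers for the third. Then the interval
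\[
\big[\min_j\hat t_j-N^{-1},\ \max_j\hat t_j+N^{-1}\big]
\]
satisfies FDP and covers its target with probability at least $1-2^{1-k}-N^{-1}$, uniformly over the class. With probability at least $1-N^{-1}$, its length is at most the corresponding upper bound in Theorem~\ref{thm:base} or~\ref{thm:hr}, up to logarithmic factors.
\end{theorem}

The proof is in Appendix~\ref{app:ci}. Six parts suffice for $95\%$ coverage when $N\ge54$. No Gaussian approximation is involved, so the interval remains valid when the second-order term dominates.

\subsection{Survival functions}

Fix a left-continuous path $z$ with $\|z(t)\|\le C_0\sqrt d$. Its survival function is $\exp\{-\int_0^te^{\theta^\top z}\dd\Lambda_0\}$. Replacing $X$ by $X-z$ gives a model in $\Pb$, with a larger constant, whose baseline hazard is $\lambda_0e^{\theta^\top z}$. By Theorem~\ref{thm:base}, this survival function can be estimated on $\Pb$ in supremum norm at the rate $1\wedge\sqrt{d/N_d}$, up to logarithms. The construction in Appendix~\ref{app:first} shows that this rate cannot be improved for $z=0$. It is smaller by a factor $\sqrt d$ than the rate $d/\sqrt{N_d}$ that \citet{HY25} obtain for the supremum over all paths.

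\section{Conclusions}

We have determined the minimax rate for the baseline hazard under FDP, and the conditions under which adjusting a hazard ratio for covariates has no polynomial cost. The upper bounds for coefficients use only the properties in Lemma~\ref{lem:pair}. They therefore apply also to logistic regression with response $\Delta\in\{0,1\}$, on taking $V=(\Delta-1/2)X$.

The main remaining question is the exact rate when $n\ll d$ and $M\ll nd^2$. Our lower bound uses a design whose covariance is nearly known, and we expect that an unknown covariance makes the problem harder there. It would also be useful to attain Theorem~\ref{thm:hr}(ii) in polynomial time. We have not optimised constants or logarithmic factors, and have not assessed the methods numerically.

\appendix
\section*{Appendices}

Appendix~\ref{app:sym} analyses the randomised score. Appendices~\ref{app:upper} and~\ref{app:lower} prove the upper and lower bounds. The standard facts (F1)--(F6) are stated in Appendix~\ref{app:back}.

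\section{Technical details on symmetrisation}\label{app:sym}

\subsection{Pairs and queries}

\begin{lemma}\label{lem:pair}
Under Assumption~\ref{ass}, we have $\|V\|\le C_0\sqrt d$, $|\theta^\top V|\le C_0$, $cI\preceq\E VV^\top\preceq CI$ and $\|\theta\|\le C_1$ for a constant $C_1$. The measure $e^{-\theta^\top v}\Prob(V\in\mathrm dv)$ is invariant under $v\mapsto-v$. On $\Pg$, $\Prob(|x^\top V|>t)\le Ce^{-ct^2}$ for all unit vectors $x$ and all $t>0$.
\end{lemma}

\begin{proof}
The first two bounds are immediate. Label the subjects $1$ and $2$, and put $D=(X_1-X_2)/2$. Given the paths, subject $j$ has event intensity $Y_je^{\theta^\top X_j}\lambda_0$, and its event ties with the other subject's exit with probability zero. Hence, for $g\ge0$ with $g(0)=0$,
\[
\E g(V)=\E\int_0^1Y_1Y_2\,e^{\theta^\top(X_1+X_2)/2}\big\{g(D)e^{\theta^\top D}+g(-D)e^{-\theta^\top D}\big\}\dd\Lambda_0.
\]
Applying this to $g(v)e^{-\theta^\top v}$ proves the invariance. All exponential factors are bounded above and below, which gives the tail bound. It also gives
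\[
\E(x^\top V)^2\asymp\E\int_0^1Y_1Y_2e^{\theta^\top(X_1+X_2)}(x^\top D)^2\dd\Lambda_0
=\frac12\int_0^1\E[Ye^{\theta^\top X}]\;\E\big[Ye^{\theta^\top X}\{x^\top(X-\bar x)\}^2\big]\dd\Lambda_0.
\]
The right-hand side is of order $x^\top\mathcal Ix$, by Assumption~\ref{ass}(b) and (c). Taking $x=\theta$ bounds $\|\theta\|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
Let $R=E-B-\theta^\top V$. Since $B+\theta^\top V\ge0$, for every $r\ge0$ we have
\[
\Prob(R>r,\,V\in\mathrm dv)=e^{-B}e^{-r}\,e^{-\theta^\top v}\Prob(V\in\mathrm dv).
\]
So, given $R>0$, the variable $R$ is standard exponential and independent of $V$, and $V$ is symmetric by Lemma~\ref{lem:pair}.

Let $\zeta$ be an independent random sign. On $\{R>0\}$ put $(W,y)=(\zeta V,\zeta R)$. On $\{R\le0\}$ put $W=0$ and draw $y$ independently from the Laplace law. Conditionally on either event, $y$ is Laplace and independent of $W$, so the same holds unconditionally. Also, $\E WW^\top=e^{-B}\E[VV^\top e^{-\theta^\top V}]$ has eigenvalues of constant order.

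The left-hand side of the claimed identity is $V\psi(R-B-x^\top V)$. Let $|x^\top V|\le B$. If $R\le0$, both sides vanish. If $R>0$, then $\psi(x^\top V-R-B)=0$, so that
\[
W\phi(y-W^\top x)=V\phi(R-x^\top V)=V\psi(R-B-x^\top V).\qedhere
\]
\end{proof}

By the choice of $\psi$, we also have
\begin{equation}\label{eq:curv}
\phi'(y-z)=1\qquad\text{if }y\in\mathcal Y:=[2B+1,2B+2]\text{ and }|z|\le B.
\end{equation}

Put $\rho_r^2=CL^3/N_r$. The weights \eqref{eq:weights} satisfy $v_s\le n_s/N_r$ and $v_s\le n_s^2\epsilon_s^2/(rN_r)$. Therefore a query has the form
\begin{equation}\label{eq:query}
\Query(g)=\sum_i\omega_ig_i+\xi,\qquad\sum_i\omega_i=1,\quad0\le\omega_i\le\rho_r^2,\quad\xi\sim\mathcal N(0,\sigma^2I_r),\quad\sigma\le G\rho_r.
\end{equation}
Here the sum is over fresh pairs and $\omega_i=v_s/b_s$ for a pair at server $s$. Since $\sum_i\omega_i^2\le\rho_r^2$, (F2) and a Gaussian tail bound show that, conditionally on the past, w.o.p.
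\begin{equation}\label{eq:qerr}
\|\Query(g)-\E g\|\le CG\sqrt{rL}\,\rho_r.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:gd}}

\textbf{Starting point.}
Let $r_0=C_0/\sqrt d$ on $\Pb$ and $r_0=c/\sqrt L$ on $\Pg$. For each fixed $x$ with $\|x\|\le r_0$, Lemma~\ref{lem:pair} gives $|x^\top V|\le B/2$ w.o.p. We claim that $\|\vartheta_0-\theta\|\le r_0$ w.o.p. On $\Pb$ this holds by definition.

On $\Pg$, let $H(\vartheta)=\E[VV^\top\psi'(E-2B-\vartheta^\top V)]$. By the Cauchy--Schwarz inequality and the tail bound, we can fix $B$ so large that
\[
\E[(x^\top V)^2\mathbf 1\{|\vartheta^\top V|>B\}]\le\tfrac12\E(x^\top V)^2\qquad\text{for all }x\text{ and all }\|\vartheta\|\le C_1.
\]
Given $V$ with $|\vartheta^\top V|\le B$, the factor $\psi'$ equals one with probability at least $c$. Hence $cI\preceq H(\vartheta)\preceq CI$ for $\|\vartheta\|\le C_1$. The expected update has Jacobian $I-\eta H(\vartheta)$, and it fixes $\theta$ by Lemma~\ref{lem:lin} with $x=0$. It therefore contracts the ball by a factor $1-c\eta$. Iterating with \eqref{eq:qerr} gives, w.o.p.,
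\begin{equation}\label{eq:warm}
\|\vartheta_0-\theta\|\le C\sqrt{dL}\,\rho_d\le r_0.
\end{equation}

\medskip\noindent\textbf{A symmetric chain.}
For the $k$th batch in line 3 of Algorithm~\ref{alg:gd}, with noise $\xi_k$, define
\[
F_k(x)=x+\eta\Big\{\sum_i\omega_iW_i\,\phi(y_i-W_i^\top x)+\xi_k\Big\}.
\]
Let $x_k=F_k(x_{k-1})$ with $x_0=0$, and put $\Xi=x_K$. Given the $W_i$, each $x_k$ is an odd function of the $y_i$ and the $\xi_j$. These variables are symmetric and independent of the $W_i$, which proves (i).

We have $\omega_i\|W_i\|^2\le Cd\rho_d^2\le c/L$. By (F3), w.o.p.\ every batch satisfies
\begin{equation}\label{eq:chern}
\sum_i\omega_iW_iW_i^\top\preceq CI,\qquad\sum_i\omega_i\mathbf 1\{y_i\in\mathcal Y\}W_iW_i^\top\succeq cI.
\end{equation}
Condition on values of the $W_i$ for which the first inequality holds in every batch, and take $\eta\le1/C$. The Jacobian of $F_k$ then has its eigenvalues in $[0,1]$, so $F_k$ is $1$-Lipschitz whatever the values of $y_i$ and $\xi_k$.

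The matrix with columns $\omega_iW_i$ has norm at most $C\rho_d$, and $\sigma\le C\rho_d$. Thus $F_j(x)$ is $C\rho_d$-Lipschitz in the variables $((y_i)_i,\xi_j/\sigma)$ of its own batch. Summing over batches, $x_k$ is $C\rho_d\sqrt K$-Lipschitz in all these variables jointly. If $g$ is odd and $1$-Lipschitz, then $g(x_k)$ has conditional mean zero. So (F4) gives
\begin{equation}\label{eq:dir}
|g(x_k)|\le C\rho_d\sqrt K\,L\le\bar\rho\qquad\text{w.o.p., for each }k\le K.
\end{equation}
This proves (iii).

\medskip\noindent\textbf{Comparison with the algorithm.}
Let $x_k'=F_k(x_{k-1}')$ with $x_0'=\vartheta_0-\theta$. By the Lipschitz property, $\|x_k'-x_k\|\le r_0$ for all $k$, w.o.p. A vector $V_i$ in batch $k$ is independent of $(x_{k-1},x_{k-1}')$. Hence, w.o.p.,
\[
|V_i^\top(x_{k-1}'-x_{k-1})|\le B/2,\qquad|V_i^\top x_{k-1}|\le C_0\sqrt d\,\bar\rho\le B/2,
\]
where the second bound is \eqref{eq:dir} applied conditionally on $V_i$. Suppose that these bounds hold for all $i$ and $k$. Lemma~\ref{lem:lin} and induction then give $\vartheta_k-\theta=x_k'$.

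Moreover, $|W_i^\top x|\le B$ on the segment from $x_{k-1}$ to $x_{k-1}'$. By \eqref{eq:curv} and \eqref{eq:chern}, the Jacobian of $F_k$ has norm at most $1-c\eta$ there. Thus $\|\hat\theta-\theta-\Xi\|\le(1-c\eta)^Kr_0$, which is negligible. This proves (ii). \qed

\section{Proofs of upper bounds}\label{app:upper}

All targets are bounded. Truncating an estimator to the range of its target therefore turns a bound that holds w.o.p.\ into a bound on the risk.

\subsection{The upper bounds in Theorem~\ref{thm:base}}\label{app:base}

If $N_d<CdL^7$, the zero estimator suffices. Otherwise, Proposition~\ref{prop:gd} gives $|\sqrt d\,a^\top\hat\theta-a^\top\beta|\lesssim\sqrt d\,\bar\rho$ w.o.p., which is the bound for contrasts. We turn to $\hat\Lambda$.

\medskip\noindent\textbf{Privacy.}
Replace one subject in \eqref{eq:breslow}. Its old and new jumps are each at most $1/(c_0n_s')$, and every other jump changes by at most $e^{C_0}/(c_0n_s')^2$. So the measure $\mathrm d\tilde\Lambda_s$ changes by at most $C/n_s'$ in total variation. The $h+1$ levels of increments thus have Euclidean sensitivity at most $C\sqrt{h+1}/n_s'$, and (F1) applies.

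\medskip\noindent\textbf{Estimation error.}
Discretisation contributes at most $C_0/N$. There are at most $4N$ averaged noise variables, each with standard deviation $\lesssim_L\rho_d$, and each value of $\hat\Lambda$ uses at most $h+1$ of them. They contribute $\lesssim_L\rho_d$ to the expected supremum.

Put $S_s=\sum_jY_je^{\theta^\top X_j}$ and $\hat S_s=\max\{c_0n_s',\sum_jY_jw_j\}$. Conditionally on $\hat\theta$ and the covariate paths,
\[
\sum_sv_s\tilde\Lambda_s(t)-\Lambda_0(t)=\mathsf M(t)+\sum_sv_s\int_0^t\big(S_s/\hat S_s-1\big)\dd\Lambda_0,
\]
where $\mathsf M$ is a martingale. Its predictable variation is at most $C\sum_sv_s^2/n_s'\lesssim\rho_d^2$, so $\E\sup_t|\mathsf M(t)|\lesssim\rho_d$ by Doob's inequality.

The ratio $S_s/\hat S_s$ is always bounded. Since $n_s'\ge CL$, w.o.p.\ $\sum_jY_j(1)\ge n_s'/(2C_0)$. On this event $\hat S_s=\sum_jY_jw_j$, and
\[
|S_s/\hat S_s-1|\le\frac C{n_s'}\sum_j|w_j-e^{\theta^\top X_j}|\le\frac C{n_s'}\sum_j\big\{1\wedge|(\hat\theta-\theta)^\top X_j|\big\}.
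\]
The vector $X_j(t)$ is independent of $(\hat\theta,\Xi)$ and has norm at most $C_0\sqrt d$. Proposition~\ref{prop:gd}, applied conditionally on $X_j(t)$, bounds the expectation of each summand by $C\sqrt d\,\bar\rho$. Integrating over $t$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:hr}(i)}\label{app:onestep}

Write $\hat u=u_K$ and $H=H(\theta)$. Differentiating the identity in Lemma~\ref{lem:lin} at $x=0$ gives $H=\E[WW^\top\phi'(y)]$.

\medskip\noindent\textbf{The direction.}
By the sub-Gaussian tails, the query in line 3 of Algorithm~\ref{alg:os} has mean $H(\vartheta_0)u_{k-1}$, up to a negligible error. The map $u\mapsto u+\eta\{a-H(\vartheta_0)u\}$ is a contraction whose fixed point lies in the ball of radius $C_2$. By \eqref{eq:qerr}, w.o.p.\ $\|\hat u-H(\vartheta_0)^{-1}a\|\lesssim_L\sqrt d\,\rho_d$. Since $\psi'$ is Lipschitz and $V$ has bounded third moments in every direction, $\|H(\vartheta_0)-H\|\le C\|\vartheta_0-\theta\|$. Together with \eqref{eq:warm}, this yields, w.o.p.,
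\begin{equation}\label{eq:resid}
\|a-H\hat u\|\lesssim_L\sqrt d\,\rho_d.
\end{equation}
The vector $\hat u$ is independent of $\Xi$, because it is computed from other batches. We condition on a value of $\hat u$ that satisfies \eqref{eq:resid}.

\medskip\noindent\textbf{The correction.}
Applying Proposition~\ref{prop:gd}(iii) to each coordinate gives $\|\Xi\|\le\sqrt d\,\bar\rho\le r_0/2$ w.o.p. Hence, w.o.p., $|V_i^\top(\hat\theta-\theta)|\le B$ for every pair in the last batch. Use Lemma~\ref{lem:lin}, the oddness of $\clip_\kappa$ and Proposition~\ref{prop:gd}(ii). They show that, w.o.p., $\hat t-a^\top\theta$ differs by a negligible amount from
\[
\Xi'=a^\top\Xi+\sum_i\omega_i\clip_\kappa(\hat u^\top W_i)\,\phi(y_i-W_i^\top\Xi)+\xi.
\]
Changing the signs of $\Xi$, the $y_i$ and $\xi$ shows that $\Xi'$ is symmetric, for every value of $\hat u$. By \eqref{eq:qerr} with $r=1$, w.o.p.\ $|\Xi'-g(\Xi)|\lesssim_L\rho_1$, where
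\[
g(x)=a^\top x+\E\big[\clip_\kappa(\hat u^\top W)\,\phi(y-W^\top x)\big].
\]
The function $g$ is odd, and $\nabla g(x)=a-\E[W\clip_\kappa(\hat u^\top W)\phi'(y-W^\top x)]$. Removing the clipping costs a negligible amount, and replacing $\phi'(y-W^\top x)$ by $\phi'(y)$ costs at most $C\|x\|$. By \eqref{eq:resid}, we get $\|\nabla g(x)\|\lesssim_L\sqrt d\,\rho_d$ on the ball of radius $\sqrt d\,\bar\rho$.

Compose $g$ with the projection onto this ball, which is odd and $1$-Lipschitz, and apply Proposition~\ref{prop:gd}(iii). This gives $|g(\Xi)|\lesssim_L\sqrt d\,\rho_d\,\bar\rho$ w.o.p. Therefore $|\Xi'|\lesssim_LN_1^{-1/2}+\sqrt d/N_d$ w.o.p. \qed

\subsection{Proof of Theorem~\ref{thm:hr}(ii)}\label{app:local}

Consider one server with $m=\lfloor n_s/2\rfloor\ge CdL^2$ pairs. Write $\psi_i(\vartheta)$ and $\psi_i'(\vartheta)$ for the values of $\psi$ and $\psi'$ at $E_i-2B-\vartheta^\top V_i$, and let $\Psi$ be a primitive of $\psi$. For $J\subseteq[m]$, let $\vartheta_J$ be the minimum-norm minimiser of the convex function
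\[
\vartheta\mapsto\sum_{i\in J}\Psi(E_i-2B-\vartheta^\top V_i)\qquad\text{over }\|\vartheta\|\le C_1+1.
\]
Its gradient is $-\sum_{i\in J}V_i\psi_i(\vartheta)$ and its Hessian is $H_J(\vartheta)=\sum_{i\in J}\psi_i'(\vartheta)V_iV_i^\top$. Put $\hat\vartheta=\vartheta_{[m]}$, $x_J=\vartheta_J-\hat\vartheta$ and $k=m-|J|$. The subscript $-i$ stands for $J=[m]\setminus\{i\}$.

\medskip\noindent\textbf{Curvature.}
The following three statements hold w.o.p., for a small constant $c_1$:
\begin{enumerate}
\item[(a)] $\sum_iV_iV_i^\top\preceq CmI$;
\item[(b)] $\|\sum_iV_i\psi_i(\theta)\|\le C\sqrt{mdL}$;
\item[(c)] for every unit vector $z$, at least $c_1m$ indices have $|z^\top W_i|\ge c_1$ and $y_i\in\mathcal Y$.
\end{enumerate}
Statements (a) and (b) follow from (F3) and (F2). For (c), each such event has probability at least $2c_1$ by the Paley--Zygmund inequality. These events form a class of VC dimension $O(d)$, so (F5) applies.

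By (a), there is a constant $r_1\le1$ such that, whenever $\|x\|\le r_1$, at most $c_1m/4$ indices have $|V_i^\top x|\ge B$. Then (c), \eqref{eq:curv} and Lemma~\ref{lem:lin} give
\[
H_J(\theta+x)\succeq cmI\qquad\text{for }\|x\|\le r_1\text{ and }k\le c_1m/4.
\]
By (a) and (b), the gradient at $\theta$ has norm at most $C\sqrt{m(dL+k)}$. So there is a constant $c_2$ such that, for all $J$ with $k\le c_2m$, the point $\vartheta_J$ is the unique stationary point and $\|\vartheta_J-\theta\|\le C\sqrt{(dL+k)/m}<r_1$. Strong convexity and (a) then yield
\begin{equation}\label{eq:del}
\|x_J\|\le\frac Cm\Big\|\sum_{i\notin J}V_i\psi_i(\hat\vartheta)\Big\|\le C\min\bigg(\sqrt{\frac km},\ \frac{k\sqrt d}m\bigg).
\end{equation}

\medskip\noindent\textbf{Symmetry.}
Since $V_i$ is independent of $\vartheta_{-i}$, w.o.p.
\[
|V_i^\top(\hat\vartheta-\theta)|\le C\sqrt L\,\|\vartheta_{-i}-\theta\|+\|V_i\|\,\|x_{-i}\|\le CL\sqrt{d/m}+Cd/m<B\qquad\text{for all }i.
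\]
Let $\Phi$ be an even primitive of $\phi$. By Lemma~\ref{lem:lin}, $\hat\vartheta-\theta$ is then a stationary point of the convex function $x\mapsto\sum_i\Phi(y_i-W_i^\top x)$, with positive definite Hessian. Let $\Xi_s$ be the minimum-norm minimiser of this function over the unit ball. It is odd in $(y_i)_i$ and hence symmetric, and $\hat\vartheta-\theta=\Xi_s$ w.o.p.

\medskip\noindent\textbf{Stability.}
Let $u=mH_{[m]}(\hat\vartheta)^{-1}a$, $u_{-i}=mH_{-i}(\vartheta_{-i})^{-1}a$ and $U=\max_i|V_i^\top u|$, with $u_{-i}=0$ if the matrix is singular. By independence, $\max_i|V_i^\top u_{-i}|\le C\sqrt L$ w.o.p. Moreover,
\[
H_{-i}(\vartheta_{-i})(u_{-i}-u)=\psi_i'(\hat\vartheta)(V_i^\top u)V_i+\sum_{j\ne i}\{\psi_j'(\hat\vartheta)-\psi_j'(\vartheta_{-i})\}(V_j^\top u)V_j.
\]
By (a) and \eqref{eq:del}, the right-hand side has norm at most $CU(\sqrt d+m\|x_{-i}\|)\le CU\sqrt d$. Hence $\|u-u_{-i}\|\le CU\sqrt d/m$, so that $U\le C\sqrt L+CUd/m$. It follows that $U\le C\sqrt L$.

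Now let $k\le c_2m$. We have $m\,a^\top x_J=\sum_{i=1}^m(u^\top V_i)\psi_i'(\hat\vartheta)V_i^\top x_J$. For $i\in J$, substitute
\[
\psi_i'(\hat\vartheta)V_i^\top x_J=\psi_i(\hat\vartheta)-\psi_i(\vartheta_J)+O\{(V_i^\top x_J)^2\},
\]
and use the stationarity equations in the form $\sum_{i\in J}V_i\{\psi_i(\hat\vartheta)-\psi_i(\vartheta_J)\}=-\sum_{i\notin J}V_i\psi_i(\hat\vartheta)$. For $i\notin J$, use the Cauchy--Schwarz inequality. With (a) and \eqref{eq:del}, this gives
\[
m|a^\top x_J|\le CU\big(k+m\|x_J\|^2+\sqrt{km}\,\|x_J\|\big)\le CUk.
\]
For $k>c_2m$ we simply use $|a^\top x_J|\le2(C_1+1)$. Thus, with $f(J)=a^\top\vartheta_J$ and $\kappa_s=C\sqrt L/m$, w.o.p.
\begin{equation}\label{eq:stable}
|f(J)-f([m])|\le\kappa_s(m-|J|)\qquad\text{for all }J\subseteq[m].
\end{equation}

\medskip\noindent\textbf{Privatisation.}
For an arbitrary dataset, define
\[
g(J)=\max_{J'\subseteq J}\{f(J')-\kappa_s|J\setminus J'|\},\qquad F(J)=\min_{J'\subseteq J}\{g(J')+\kappa_s|J\setminus J'|\}.
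\]
For $i\in J$, the definitions give $g(J\setminus\{i\})\le g(J)+\kappa_s$ and $F(J)\le F(J\setminus\{i\})+\kappa_s$. If $J'$ attains $F(J)$, then using $J'\setminus\{i\}$ and the first inequality gives $F(J\setminus\{i\})\le F(J)+\kappa_s$. Since $F(J)$ depends only on the pairs in $J$, replacing one pair changes $F_s:=F([m])$ by at most $2\kappa_s$. The server publishes $F_s$ with Laplace noise of scale $2\kappa_s/\epsilon_s$, which is private by (F1).

We always have $|F_s|\le C_1+1$. Under \eqref{eq:stable}, $g([m])=f([m])$ and $g(J')+\kappa_s(m-|J'|)\ge f([m])$ for all $J'$, so $F_s=f([m])$. Therefore $F_s=a^\top\theta+a^\top\Xi_s$ w.o.p., and the bias of $F_s$ is negligible.

Average the published values with weights $v_s=\min(n_s,n_s^2\epsilon_s^2)/N_*$. W.o.p.\ the error equals a weighted sum of independent symmetric variables. By McDiarmid's inequality (F5) for the $F_s$ and (F4) for the noise, it is w.o.p.
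\[
\lesssim_L\Big[\sum_sv_s^2\{n_s^{-1}+(n_s\epsilon_s)^{-2}\}\Big]^{1/2}\lesssim N_*^{-1/2}.\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:ci}}\label{app:ci}

The parts are disjoint, so privacy holds. In each of the three cases we have shown that, w.o.p., the error of $\hat t_j$ is within $1/N$ of a symmetric variable $\Xi_j'$. These variables are independent across parts. Apart from those failure events, the interval can miss only if the $\Xi_j'$ are all positive or all negative, which has probability at most $2^{1-k}$. Splitting changes the effective sample sizes by a factor $O(L^2)$ at most, so the error bounds above control the length. \qed

\section{Proofs of lower bounds}\label{app:lower}

\subsection{Two properties of transcripts}

\begin{lemma}\label{lem:fact}
For a regular family, let $\mathcal L_s(\varpi)$ be the likelihood ratio of $\cD_s$ with respect to $\varpi=0$, and put $l_s=\E_0[\mathcal L_s(\varpi)\mid\cT]$. The likelihood ratio of $\cT$ is $\prod_sl_s$. Each $l_s$ is positive and smooth in $\varpi$, and
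\[
\nabla l_s/l_s=\E_\varpi[\nabla\mathcal L_s/\mathcal L_s\mid\cT],\qquad\nabla^2l_s/l_s=\E_\varpi[\nabla^2\mathcal L_s/\mathcal L_s\mid\cT].
\]
Under $\varpi$, these quantities are centred, and those of different servers are uncorrelated.
\end{lemma}

\begin{proof}
Suppose that the servers' datasets and seeds are independent across servers given the messages so far. The next message is a function of one server's variables and those messages, so conditioning on it preserves independence. By induction, the $\cD_s$ are independent given $\cT$, under every $\varpi$. Hence $\E_0[\prod_s\mathcal L_s\mid\cT]=\prod_sl_s$.

Regularity allows differentiation under the conditional expectation, and Bayes' formula gives the identities. Finally, let $h_s(\cD_s)$ and $h_{s'}(\cD_{s'})$ be centred, with $s\ne s'$. Conditional independence gives $\E\{\E[h_s\mid\cT]\,\E[h_{s'}\mid\cT]\}=\E[h_sh_{s'}]=0$.
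\end{proof}

\begin{lemma}\label{lem:dec}
Let $O$ be a record of server $s$ in an FDP protocol. Let $g$ be a function of $O$, the other records and $\cT$. Let $\tilde g$ be obtained by replacing the argument $O$ with an independent copy, leaving $\cT$ unchanged. Then
\[
|\E g-\E\tilde g|\le2\epsilon_s\E|\tilde g|+\sqrt{\delta_s}\,\big\{(\E g^2)^{1/2}+(\E\tilde g^2)^{1/2}\big\}.
\]
\end{lemma}

\begin{proof}
Let $p$ and $\tilde p$ be the densities of the arguments of $g$ and $\tilde g$ with respect to a common measure. Integrating the inequality in Definition~\ref{def:fdp} shows that $(p-e^{\epsilon_s}\tilde p)_+$ and $(e^{-\epsilon_s}\tilde p-p)_+$ both have mass at most $\delta_s$. They are bounded by $p$ and $\tilde p$ respectively, and
\[
|p-\tilde p|\le(e^{\epsilon_s}-1)\tilde p+(p-e^{\epsilon_s}\tilde p)_++(e^{-\epsilon_s}\tilde p-p)_+.
\]
Integrate $|g|$ against this bound, and apply the Cauchy--Schwarz inequality to the last two terms.
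\end{proof}

\subsection{First-order bounds}\label{app:first}

Both classes are invariant under rotations of the covariates, so we take $a=e_1$ from now on. Fix $r\in\{1,d\}$. Let $X$ be constant in time, with independent coordinates. The first coordinate equals $0$ with probability $1/(2r)$ and $\sqrt r$ otherwise. The others are random signs. There is no censoring before time one. For $|h|\le1$, set $\lambda_0=e^h$ and $\theta=-he_1/\sqrt r$.

The covariance of $X$ has its eigenvalues in $[1/4,1]$. A weighted variance is a minimum over centres, and the weights $\E[Y(t)\mid X]e^{\theta^\top X}\lambda_0$ are bounded above and below. So $\mathcal I$ is comparable to this covariance. The model therefore lies in $\Pb$ when $r=d$, and in $\Pg$ when $r=1$.

Subjects with first coordinate $\sqrt r$ have hazard one for every $h$. The score for $h$ is thus $\ell=(\Delta-e^hT)\mathbf 1\{e_1^\top X=0\}$. It is bounded, and $\E|\ell|+\E\ell^2\lesssim1/r$. Let $u_s=\E[\sum_i\ell_i\mid\cT]$, where the sum is over server $s$. Jensen's inequality gives $\E u_s^2\lesssim n_s/r$. Lemma~\ref{lem:dec} with $g=\ell_iu_s$ gives
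\[
\E u_s^2=\sum_i\E[\ell_iu_s]\lesssim\frac{n_s\epsilon_s}r(\E u_s^2)^{1/2}+n_s^2\sqrt{\delta_s}.
\]
By \eqref{eq:cond}, this implies $\E u_s^2\lesssim n_s^2\epsilon_s^2/r^2$. By Lemma~\ref{lem:fact}, the Fisher information of $\cT$ is at most $CN_r/r$.

Put $h_0=1\wedge\sqrt{r/N_r}$. By (F6), every estimator of $h\in[-h_0,h_0]$ has maximal mean squared error at least $ch_0^2$. After truncation to this interval its error is at most $2h_0$, so its maximal mean absolute error is at least $ch_0$.

For $r=d$, we have $\beta_1=-h$ and $\Lambda_0(1)=e^h$, which proves the lower bounds in Theorem~\ref{thm:base}. For $r=1$, we have $\theta_1=-h$, which gives the first term in Theorem~\ref{thm:hr}(iii). \qed

\subsection{Proof of Theorem~\ref{thm:vt}}\label{app:vt}

Give $\varpi$ the prior $\mathcal N(0,\tau^2I_{2m})$, with density $\pi$. The joint density of $(\varpi,\cT)$ is $q=\pi\prod_sl_s$, with respect to Lebesgue measure times the law of $\cT$ at $\varpi=0$. Expectations in this proof are under $q$. Integrations by parts are carried out for fixed $\cT$.

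Let $R=8\tau\sqrt m\le1$. Choose a smooth function $\chi(\varpi)\in[0,1]$ that equals one for $\|\varpi\|\le R/2$, vanishes for $\|\varpi\|\ge R$, and satisfies $\|\nabla\chi\|\le3/R$. Markov's inequality gives $\E\chi\ge7/8$.

Let $U$ be the $m\times S$ matrix with columns $\tau\nabla_\mu\log l_s$, and define
\[
\Sigma=(I+UU^\top)^{-1},\qquad v=\chi\,\Sigma\nu,\qquad\Gamma^2=\sum_s\|\nabla^2\log l_s\|_F^2.
\]
Then $\E\|U\|_F^2\le\tau^2I_1$ and $\E\Gamma^2\le2I_2$. For any partial derivative $\partial_j$,
\[
\partial_j\Sigma=-\Sigma\{(\partial_jU)U^\top+U(\partial_jU)^\top\}\Sigma.
\]
Since $\|\Sigma\|\le1$ and $\|\Sigma U\|\le1/2$, summing over all $2m$ coordinates gives
\begin{equation}\label{eq:dSigma}
\sum_j\|\partial_j\Sigma\|^2\le\sum_j\|\partial_jU\|_F^2\le\tau^2\Gamma^2.
\end{equation}

Put $Z=\dv_\mu(qv)/q$. Integration by parts in $\mu$ gives
\[
\E[(\hat f-f)Z]=\E\langle\nabla_\mu f,v\rangle\ge\tfrac12\E[\chi\,\nu^\top\Sigma\nu].
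\]
As $Z$ vanishes for $\|\varpi\|>R$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:cs}
\sup_{\|\varpi\|\le R}\E_\varpi(\hat f-f)^2\ge\frac{(\E[\chi\,\nu^\top\Sigma\nu])^2}{4\,\E Z^2}.
\end{equation}

\medskip\noindent\textbf{The denominator.}
For a smooth, compactly supported vector field, two integrations by parts give
\[
\E Z^2=\E\tr\{(\nabla_\mu v)^2\}-\E[v^\top(\nabla_\mu^2\log q)v].
\]
By \eqref{eq:dSigma}, $\|\nabla_\mu v\|_F\le R\tau\Gamma+3$. So the first term is at most $4R^2\tau^2I_2+18$. For the second term,
\[
-\nabla_\mu^2\log q=\tau^{-2}\Sigma^{-1}-\sum_s\nabla_\mu^2l_s/l_s.
\]
We have $v^\top\Sigma^{-1}v\le R^2$ and $\|v\|\le R$. Lemma~\ref{lem:fact} gives $\E\|\sum_s\nabla_\mu^2l_s/l_s\|_F^2\le I_2$. Since $\tau^4I_2\le1$, we conclude that
\[
\E Z^2\le4R^2\tau^2I_2+18+R^2/\tau^2+R^2\sqrt{I_2}\lesssim m.
\]

\medskip\noindent\textbf{The numerator.}
Now integrate in $\nu$. The identity $\int\dv_\nu(q\chi\Sigma\nu)\dd\nu=0$ gives
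\[
-\E\langle v,\nabla_\nu\log q\rangle=\E[\chi\tr\Sigma]+\E\Big[\chi\sum_{j=1}^m\{(\partial_{\nu_j}\Sigma)\nu\}_j\Big]+\E\langle\nabla_\nu\chi,\Sigma\nu\rangle.
\]
Since $\tr\Sigma\ge m-\|U\|_F^2$, the first term on the right is at least $7m/8-\tau^2I_1$. By \eqref{eq:dSigma}, the second is at most $R\sqrt m\,\tau\E\Gamma\le8m\tau^2\sqrt{2I_2}$ in absolute value. The third is at most $3$ in absolute value. For small $c$ and large $m_0$, the right-hand side is therefore at least $m/2$.

By Lemma~\ref{lem:fact}, $\E\|\nabla_\nu\log q\|^2\le m/\tau^2+I_1\le2m/\tau^2$. Also $\|v\|^2\le\chi\,\nu^\top\Sigma\nu$, because $\Sigma^2\preceq\Sigma$. The Cauchy--Schwarz inequality now gives
\[
\E[\chi\,\nu^\top\Sigma\nu]\ge\frac{(m/2)^2}{2m/\tau^2}=\frac{m\tau^2}8.
\]
Substituting both bounds into \eqref{eq:cs} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:hr}(iii)}\label{app:second}

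It remains to prove the second term. This term is at most one, and at most $\sqrt d\,(dN_d)^{-1/2}\le\sqrt{d/N_1}$. When $d\le CL$ it is therefore absorbed by the first term. So we assume that $d\ge CL$, and put $m=d-1$.

\medskip\noindent\textbf{An auxiliary Gaussian model.}
Let $A$ be a random sign, $D\sim\mathcal N(0,1)$ and $G\sim\mathcal N(0,I_m)$, all independent. A record is $(A,D,X')$, where
\[
X'=A\mu+D\nu+G.
\]
This family is regular. The first- and second-order scores of one record are
\[
\ell=\frac{\nabla p}p=\begin{pmatrix}AG\\DG\end{pmatrix},\qquad
\ell''=\frac{\nabla^2p}p=\begin{pmatrix}1&AD\\AD&D^2\end{pmatrix}\otimes(GG^\top-I).
\]
Both are centred, and their laws do not depend on $\varpi$. We have $\E\ell\ell^\top=I$, and $\E\langle W,\ell''\rangle^2\le C\|W\|_F^2$ for every fixed matrix $W$. The $L^8$ norms of $\|\ell\|$ and $\|\ell''\|_F$ are $O(\sqrt m)$ and $O(m)$.

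\medskip\noindent\textbf{Information bounds.}
We show that every FDP protocol for this model satisfies
\begin{equation}\label{eq:info}
I_1\lesssim dN_d,\qquad I_2\lesssim Q.
\end{equation}
Fix $\varpi$ and a server, and drop the index $s$. For $J\subseteq[n]$ put $\ell_J=\sum_{j\in J}\ell_j$, and write $\ell_{-i}=\ell_{[n]\setminus\{i\}}$. By Lemma~\ref{lem:fact},
\[
u:=\frac{\nabla l}l=\E[\ell_{[n]}\mid\cT],\qquad
W:=\frac{\nabla^2l}l=\E\Big[\sum_i\ell_i''+\sum_i\ell_i\ell_{-i}^\top\Bigm|\cT\Big].
\]
By Jensen's inequality, the $L^8$ norms of $\|u\|$ and $\|W\|_F$ are $O(n\sqrt m)$ and $O(n^2m)$. We apply Lemma~\ref{lem:dec} several times. By H\"older's inequality, all the functions $g$ and $\tilde g$ involved have $L^2$ norm $O(n^5m^3)$. After summing over records, the terms containing $\delta$ thus total at most
\[
\mathsf e=Cn^6m^3\sqrt\delta\lesssim n^4\epsilon^4,
\]
where we used \eqref{eq:cond}.

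First take $g=\|u\|^2u^\top\ell_i$. This gives
\[
\E\|u\|^4=\sum_i\E[\|u\|^2u^\top\ell_i]\le2n\epsilon\,\E\|u\|^3+\mathsf e,
\]
so that $\E\|u\|^4\lesssim n^4\epsilon^4$. Since also $\E\|u\|^2\le2mn$, we obtain $\E\|u\|^2\lesssim\min(dn,n^2\epsilon^2)$. Summing over servers bounds $I_1$.

Next put $\alpha_1^2=\E\|W\|_F^2$ and $\alpha_2^2=\max_J\E\|W\ell_J\|^2$. Applying Lemma~\ref{lem:dec} to each summand gives
\begin{align*}
\alpha_1^2&=\sum_i\E\langle W,\ell_i''\rangle+\sum_i\E[\ell_i^\top W\ell_{-i}]\le Cn\epsilon(\alpha_1+\alpha_2)+\mathsf e,\\
\E\|W\ell_J\|^2&=\sum_{j\in J}\E\|W\ell_j\|^2+\sum_{j\in J}\E[\ell_j^\top W^\top W\ell_{J\setminus\{j\}}]\le3n\alpha_1^2+2n\epsilon\,\alpha_1\alpha_2+\mathsf e.
\end{align*}
The second line implies $\alpha_2\lesssim(\sqrt n+n\epsilon)\alpha_1+\sqrt{\mathsf e}$. Substituting this into the first line yields $\alpha_1^2\lesssim n^2\epsilon^2(n+n^2\epsilon^2)$. This proves \eqref{eq:info}.

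Let $\gamma=(1+\|\nu\|^2)^{-1}$ and $f=\gamma\mu^\top\nu$. Theorem~\ref{thm:vt} now applies with
\[
\tau^2=c\min\{N_d^{-1},\,Q^{-1/2},\,d^{-1}\}.
\]
Every FDP estimator of $f$ thus has mean squared error at least $cm\tau^4$ at some $\varpi$ with $\|\varpi\|\le R=8\tau\sqrt m\le1$.

\medskip\noindent\textbf{Reduction to the Cox model.}
Let $\varsigma=c/\sqrt L$. Turn a Gaussian record into a survival record as follows. The covariate is $X=(A,X')$. Draw an independent standard exponential variable $T'$ and set $T=T'\wedge1$. If $T'<1$, set $\Delta=1$ with probability $1\wedge e^{\varsigma D-2}$. In all other cases set $\Delta=0$. This transformation does not use $\varpi$ and acts on each record separately, so following it by an FDP protocol gives an FDP protocol.

Given $X$, the variable $D$ is Gaussian with mean $\gamma\nu^\top(X'-A\mu)$ and variance $\gamma$. Therefore
\[
\E[e^{\varsigma D-2}\mid X]=\lambda_0e^{\theta^\top X},\qquad\text{where }\lambda_0=e^{\varsigma^2\gamma/2-2}\text{ and }\theta=\varsigma(-f,\ \gamma\nu).
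\]
Let $\mathcal G=\{\|X\|\le8\sqrt d,\ |\theta^\top X|\le1\}$. Define $P_\varpi$ to be the Cox model with covariate $\tilde X=X\mathbf 1_{\mathcal G}$, event hazard $\lambda_0e^{\theta^\top\tilde X}$ and censoring hazard $1-\lambda_0e^{\theta^\top\tilde X}>0$. Under $P_\varpi$, the exit time is standard exponential and independent of $\tilde X$. An exit before time one is an event with probability $\lambda_0e^{\theta^\top\tilde X}$. So the total variation distance between $P_\varpi$ and the law of a transformed record is at most
\[
\Prob(\mathcal G^c)+\E(e^{\varsigma D-2}-1)_+.
\]
This is negligible, by the choice of $\varsigma$ and because $d\ge CL$.

For $\|\varpi\|\le1$, the vector $X$ is sub-Gaussian with an absolute constant. Also,
\[
\operatorname{Var}(z_0A+z^\top X')=(z_0+z^\top\mu)^2+(z^\top\nu)^2+\|z\|^2\asymp z_0^2+\|z\|^2.
\]
Passing to $\tilde X$ changes the covariance negligibly. As in Appendix~\ref{app:first}, $\mathcal I$ is comparable to this covariance. Hence $P_\varpi\in\Pg$.

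Let $\hat t$ be an FDP estimator of $\theta_1$ with maximal mean squared error $\mathsf r^2$ over $\Pg$. Apply it to the transformed records and put $\hat f=\clip_{R^2}(-\hat t/\varsigma)$. Since $|f|\le R^2$, for any fixed $c_*$ we obtain
\[
cm\tau^4\le\varsigma^{-2}\mathsf r^2+4R^4Ne^{-c_*L}.
\]
As $R^4=4096\,m^2\tau^4$ and $mN\le e^L$, the last term is at most half of the left-hand side when $c_*$ is large. Thus $\mathsf r\gtrsim L^{-1/2}\sqrt d\,\tau^2$, as required. \qed

\section{Additional background}\label{app:back}

\begin{enumerate}
\item[(F1)] Let a statistic have Euclidean sensitivity $b$. Adding independent Gaussian noise of variance $b^2\{2\log(1/\delta)+\epsilon\}/\epsilon^2$ to each coordinate is $(\epsilon,\delta)$-differentially private \citep{Mir17}. For a scalar statistic, adding Laplace noise of scale $b/\epsilon$ is $(\epsilon,0)$-differentially private \citep{DMNS06}.

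\item[(F2)] Independent centred vectors with $\|Z_i\|\le b_i$ satisfy $\Prob(\|\sum_iZ_i\|>t)\le2\exp\{-t^2/(2\sum_ib_i^2)\}$ \citep{Pin94}.

\item[(F3)] Consider a sum of independent positive semi-definite $d\times d$ matrices, each of norm at most $b$. Suppose that its mean has eigenvalues in $[b_1,b_2]$. Then the sum has eigenvalues in $[b_1/2,2b_2]$ with probability at least $1-2d\,e^{-b_1/(8b)}$ \citep{Tro12}.

\item[(F4)] A product of standard Laplace and standard Gaussian laws satisfies the Poincar\'e inequality with constant $4$. Consequently, a $1$-Lipschitz function $F$ of such variables satisfies $\Prob(|F-\E F|>t)\le Ce^{-ct}$ with absolute constants \citep{BL97}.

\item[(F5)] If changing the $i$th of several independent variables changes $F$ by at most $b_i$, then $\Prob(|F-\E F|>t)\le2\exp(-2t^2/\sum_ib_i^2)$. For $m$ independent observations and a class of events of VC dimension $k$, all empirical frequencies are within $C\sqrt{(k+t)/m}$ of their probabilities, with probability at least $1-e^{-t}$ \citep{Ver18}.

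\item[(F6)] If a regular scalar family has Fisher information at most $I$ on $[-h_0,h_0]$, then every estimator has maximal mean squared error at least $(I+\pi^2/h_0^2)^{-1}$ on this interval \citep{GL95}.
\end{enumerate}

\end{document}
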